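\documentclass[english]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cotor}{\mathrm{Cotor}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bD}{\overline{\Delta}}

\begin{document}

\title[A Differential Graded Milnor-Moore Theorem]{A Differential Graded Milnor-Moore Theorem for Connected Braided Bialgebras}
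\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ardizzoni recovered a primitively generated braided bialgebra from an infinite tower of brackets subject to an implicit Jacobi identity. We prove a Milnor-Moore theorem that needs neither primitive generation nor the tower. Over any field and for any bijective braiding, every connected braided bialgebra is naturally quasi-isomorphic to the enveloping algebra of a differential graded braided Lie algebra with a single quadratic bracket and an explicit Jacobi identity. This enveloping algebra satisfies the Poincar\'e-Birkhoff-Witt theorem, and the correspondence becomes an equivalence of categories once quasi-isomorphisms are inverted. In particular, a braided bialgebra is connected if and only if it embeds in a primitively generated one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\textbf{The main idea.} We work over a field $K$ of arbitrary characteristic. The theorem of Milnor and Moore \cite{MM} identifies connected cocommutative bialgebras in characteristic zero with enveloping algebras of Lie algebras. It owes much of its strength to two further facts: a Lie algebra is described by one bracket and explicit identities, and its enveloping algebra satisfies the Poincar\'e-Birkhoff-Witt (PBW) theorem. The study of pointed Hopf algebras calls for a similar description of connected braided bialgebras. Under suitable cocommutativity assumptions, one was found by Kharchenko \cite{Kh} for involutive braidings and by Ardizzoni, Menini and \c{S}tefan \cite{AMS} for braidings of Hecke type.

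For a general braiding, Ardizzoni \cite[Theorem 6.9]{A1} proved that a \emph{primitively generated} braided bialgebra is the enveloping algebra $U(P,c_P,b_P)$ of its space $P$ of primitive elements. This differs from the classical theorem in three respects.
\begin{itemize}
\item Primitive generation is assumed. It fails already for the algebra of functions on the Heisenberg group. (Whether it is automatic for the diagrams of finite dimensional pointed Hopf algebras in characteristic zero is the subject of the Andruskiewitsch-Schneider conjecture, see \cite{Ang} and the recent preprint \cite{ASconj}.)
\item The bracket $b_P$ is an infinite sequence of maps, the domain of each being constructed from the previous ones. The Jacobi identity is implicit: it is the requirement that $P\to U(P,c_P,b_P)$ be injective.
\item The PBW theorem can fail \cite{A3}.
\end{itemize}
Westerland \cite{We} later gave an operadic version, in which the enveloping algebra is built in one step. It applies to primitively generated, finitely braided Hopf algebras in characteristic zero, and the operad is not given by generators and relations.

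We deal with all three points by allowing the Lie algebra to carry a differential. The Lie algebras we use are the \emph{quadratic Lie algebras} of Ardizzoni and Stumbo \cite{ASt}. Such an algebra is a braided vector space $(L,c)$ with one bracket $\beta:\Ker(\Id+c)\to L$, which commutes with the braiding and satisfies the Jacobi identity
\[
\beta(\beta\ot L-L\ot\beta)(z)=0\qquad\text{whenever }(c\ot L)(z)=-z=(L\ot c)(z).
\]
Its enveloping algebra $U_Q(L)$ is the quotient of $T(L)$ by the relations $z=\beta(z)$. We call $L$ \emph{flasque} if, for all $n$, the braid group on $n$ strands has no higher cohomology with coefficients in $L^{\ot n}$ (Definition \ref{def:flasque}). The following statement collects Theorems \ref{teo:flasque}, \ref{teo:main} and \ref{teo:equiv}.

\begin{mainthm}
Let $A$ be a connected braided bialgebra with bijective braiding. There is a flasque differential graded quadratic Lie algebra $L=L^0\oplus L^1\oplus\cdots$, depending functorially on $A$, with the following properties.
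\begin{enumerate}
\item $A\cong H^0(U_Q(L))$ as braided bialgebras, and $H^i(U_Q(L))=0$ for $i>0$.
\item The PBW theorem holds: $\gr U_Q(L)$ is the Nichols algebra of $L$, which is a Koszul algebra. Moreover $P(U_Q(L))=L$.
\item $H^i(L)\cong\Cotor_A^{i+1}(K,K)$ for $i\geq0$. In particular $H^0(L)=P(A)$.
\end{enumerate}
Among flasque differential graded quadratic Lie algebras, property (1) determines $L$ up to quasi-isomorphism. The category of all such $A$ is equivalent to the category of all such $L$ with the quasi-isomorphisms inverted.
\end{mainthm}

The differential cannot be omitted, even for primitively generated $A$ (Example \ref{ex:sharp}). The statement has the same shape as the theorems of Quillen \cite{Qu} and Anick \cite{An} on cocommutative and homotopy cocommutative chain Hopf algebras, but no form of cocommutativity is required here.

Let us explain why it is not required. Put $V=P(A)$ and suppose that $\Delta(a)=a\ot1+1\ot a+t$ with $t\in V\ot V$. Then $a$ is a quadratic polynomial in primitive elements exactly when $t$ lies in the image of $\Id+c$. We embed $A$ in a larger braided bialgebra $A^\sharp$, having new primitive elements $e$ and $\xi(t)$ such that
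\[
c(e\ot\xi(t))=\xi(t)\ot e,\qquad c(\xi(t)\ot e)=e\ot\xi(t)+t.
\]
Then $a-\xi(t)e+e\xi(t)$ is primitive. The same new elements kill classes in the cohomology of all the pure braid groups, so that repeating the construction leads to a flasque space of primitive elements. Each new generator is adjoined together with its differential, and the cohomology of $A$ does not change.
\medskip

\textbf{The results in detail.} Section \ref{sec:prelim} fixes the terminology and recalls the theorem on Hopf algebras with a projection.

Section \ref{sec:flasque} studies flasque braided vector spaces. The known relation between braid groups and quantum shuffle algebras \cite{ETW,KS} shows that they are the spaces whose quantum shuffle algebra is Koszul. Theorem \ref{teo:chain} gives a way to produce them.

Section \ref{sec:env} treats the bialgebras whose space of primitive elements is flasque. They are exactly the enveloping algebras of flasque quadratic Lie algebras (Theorem \ref{teo:flasque}). This part rests on the PBW theorem of Braverman and Gaitsgory \cite{BG} and closely follows \cite{ASt}. What is new in the present paper is that these very special bialgebras suffice to describe all the connected ones.

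Section \ref{sec:sharp} contains the construction of $A^\sharp$ and its two properties, Propositions \ref{pro:qis} and \ref{pro:effacing}.

Section \ref{sec:main} proves the main theorem. We deduce an embedding theorem with no differentials (Corollary \ref{coro:embed}) and a characterization of the implicit Jacobi identity of \cite{A1} in terms of the explicit one (Corollary \ref{coro:jacobi}).

Section \ref{sec:ex} gives examples and indicates the limits of the result.

\section{Preliminaries}\label{sec:prelim}

In this section we set up the differential graded (dg) language. A complex is a cochain complex of $K$-vector spaces concentrated in degrees $\geq0$, and a vector space is a complex concentrated in degree $0$. No finiteness is assumed. The usual symmetry of complexes, with Koszul signs, is denoted by $\tau$. If $f$ is defined on a subspace of $V\ot V$, then $f_i$ means $f$ applied to the factors $i,i+1$ of a tensor power of $V$.

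\begin{defn}
A \textbf{dg braided vector space} is a complex $V$ with a \emph{bijective} chain map $c:V\ot V\to V\ot V$ such that $c_1c_2c_1=c_2c_1c_2$. A \textbf{dg braided bialgebra} is a dg braided vector space $A$ which is a dg algebra and a dg coalgebra, such that $\Delta(1)=1\ot1$, the counit $\varepsilon$ is an algebra map, and
\begin{gather*}
c(m\ot A)=(A\ot m)c_1c_2,\qquad c(A\ot m)=(m\ot A)c_2c_1,\\
(\Delta\ot A)c=c_2c_1(A\ot\Delta),\qquad (A\ot\Delta)c=c_1c_2(\Delta\ot A),\\
c(1\ot a)=a\ot1,\quad c(a\ot1)=1\ot a,\quad(\varepsilon\ot A)c=A\ot\varepsilon,\quad(A\ot\varepsilon)c=\varepsilon\ot A,\\
\Delta m=(m\ot m)c_2(\Delta\ot\Delta).
\end{gather*}
Morphisms are chain maps preserving all the structure, $c$ included. We call $A$ \textbf{connected} if its coradical is $K1$.
\end{defn}

In degree $0$ these are the braided bialgebras of Takeuchi \cite{Ta}. All signs are absorbed in $c$, so forgetting the grading and the differential leaves an ordinary braided bialgebra. Note that $c$ is only required to preserve the total degree.

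Set $A^+=\Ker\,\varepsilon$ and $\bD(a)=\Delta(a)-a\ot1-1\ot a$ for $a\in A^+$. The kernel $P(A)$ of $\bD$ is a dg braided vector space. For $t\in A\ot A$ we write $[t]=m(t-c(t))$ for the braided commutator. The last axiom gives
\begin{equation}\label{eq:comm}
\bD m(t)=t+c(t),\qquad\bD[t]=t-c^2(t)\qquad\text{for }t\in P(A)\ot P(A).
\end{equation}

\begin{claim}\label{cl:shuffle}
Let $V$ be a braided vector space. The \textbf{quantum shuffle algebra} $T^c(V)$ is the tensor coalgebra on $V$, with the product $V^{\ot p}\ot V^{\ot q}\to V^{\ot p+q}$ given by $\sum_uc_u$; see \cite{Ro}. Here $u$ runs over the shortest representatives of the cosets in $S_{p+q}/(S_p\times S_q)$, and $c_u$ is obtained by substituting the $c_i$ in a reduced word for $u$. It is a graded braided bialgebra, and the \textbf{Nichols algebra} $\mathcal B(V)$ is its subalgebra generated by $V$.

Let $A$ be connected and $V=P(A)$. The graded space $\gr A$ of the coradical filtration is a graded braided bialgebra whose space of primitive elements is $V$, see \cite[Remark 3.5]{A3}. The projection $\gr A\to V$ lifts to a coalgebra map
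\begin{equation}\label{eq:gr}
\gr A\longrightarrow T^c(V).
\end{equation}
It is injective because it is so on primitive elements. It is multiplicative because the two resulting coalgebra maps $\gr A\ot\gr A\to T^c(V)$ have the same projection on $V$.
\end{claim}

\begin{claim}\label{cl:cat}
A dg braided bialgebra $A$ can be placed in a braided category $\CC_A$ in the following standard way. Consider direct sums of complexes $N\ot A^{\ot p}$, where $N$ is any complex and $p\geq0$. Braid two of them by using $c$ for each crossing of two copies of $A$, and $\tau$ for each crossing that involves a factor $N$. Since $c$ is a chain map, $\tau$ is natural with respect to it, and the braid relations hold. Call a subcomplex $M$ of such a sum \textbf{categorical} if $c(M\ot A)=A\ot M$ and $c(A\ot M)=M\ot A$.

The objects of $\CC_A$ are the quotients $M/M'$ of categorical subcomplexes, with the induced braidings. The morphisms are the chain maps commuting with $c_{-,A}$ and $c_{A,-}$. They commute with the braidings with every object, because those are obtained from $c_{-,A}$, $c_{A,-}$ and $\tau$ by composing, restricting and passing to quotients. Kernels and images of morphisms are categorical. Hence $\CC_A$ is an abelian braided monoidal category whose kernels, cokernels, direct sums and tensor products are those of the underlying complexes, and $A$ is a bialgebra in $\CC_A$. Any connected bialgebra in $\CC_A$ is a Hopf algebra in $\CC_A$, the antipode being the locally finite sum of the convolution powers of $1\varepsilon-\Id$.
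\end{claim}

We shall change braidings by means of the following theorem. It is due to Radford and Majid for ordinary Hopf algebras, and to Bespalov in braided categories; see \cite{Be} and \cite[Chapter 3]{HS}.

\begin{thm}\label{teo:radford}
Let $\iota:H\to B$ and $\pi:B\to H$ be morphisms of Hopf algebras in $\CC_A$ with $\pi\iota=\Id$, and assume that the antipode $S$ of $H$ is bijective. Then
\[
R=B^{\mathrm{co}H}:=\{b\in B\mid(B\ot\pi)\Delta(b)=b\ot1\}
\]
is a subalgebra, stable under the adjoint action $\ad$ of $H$ and under the coaction $\varrho=(\pi\ot B)\Delta$. It is a bialgebra in the braided category of Yetter-Drinfeld modules over $H$ in $\CC_A$. In particular it is a dg braided bialgebra, with
\begin{equation}\label{eq:radford}
c_R=(\ad\ot R)(H\ot c)(\varrho\ot R),\qquad\Delta_R=(\vartheta\ot B)\Delta,
\end{equation}
where $\vartheta=m(B\ot\iota S\pi)\Delta$. The map $\vartheta:B\to R$ is a coalgebra map which is the identity on $R$, and multiplication is an algebra isomorphism from the smash product $R\#H=R\ot H$ onto $B$.
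\end{thm}

Thus $R$ is connected if $B$ is. For $y\in P(H)$ one has $\ad(y\ot b)=[y\ot b]$ and $\vartheta(y)=0$.

\section{Flasque braided vector spaces}\label{sec:flasque}

In this section differentials play no role. Let $\BB_n$ be the braid group, with generators $\sigma_1,\dots,\sigma_{n-1}$, and let $\PP_n$ be the pure braid group.

\begin{defn}\label{def:flasque}
Let $V$ be a braided vector space, and let $\sigma_j$ act on $V^{\ot n}$ as $-c_j$. We say that $V$ is \textbf{flasque} if $H^i(\BB_n,V^{\ot n})=0$ for all $i,n\geq1$. A dg braided vector space is flasque if the underlying braided vector space is.
\end{defn}

We use the resolution of De Concini-Salvetti \cite{DS} and Squier \cite{Sq}, see also \cite[Theorem 5.15]{Pa}. The trivial $K\BB_n$-module has a free resolution $C_\bullet$, where $C_i$ has a basis $\epsilon_T$ indexed by the subsets $T=\{t_1<\dots<t_i\}$ of $\{1,\dots,n-1\}$, and
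\[
\partial\epsilon_T=\sum_{k=1}^i(-1)^{k-1}\sum_u(-1)^{\ell(u)}\sigma_u\,\epsilon_{T\setminus\{t_k\}}.
\]
Here $u$ runs over the shortest representatives of $W_T/W_{T\setminus\{t_k\}}$, the group $W_T\subseteq S_n$ is generated by the transpositions $(t,t+1)$ with $t\in T$, and $\sigma_u$ is the positive lift of $u$. Each $C_i$ is free of finite rank over $K\PP_n$ too. Hence $H^i(\PP_n,-)$ commutes with direct sums and direct limits.

The next result is a form of the relation between braid groups and quantum shuffle algebras established in \cite{ETW,KS}. Put $E_2(V)=\Ker(\Id+c)\subseteq V\ot V$.

\begin{prop}\label{pro:koszul}
A braided vector space $V$ is flasque if and only if $T^c(V)$ is a Koszul algebra. In this case $T^c(V)=\mathcal B(V)=T(V)/(E_2(V))$.
\end{prop}

\begin{proof}
A subset $T$ with $n-j$ elements cuts $V^{\ot n}$ into $j$ blocks, with a cut after the $t$-th factor for each $t\notin T$. The element $(-1)^{\ell(u)}\sigma_u$ acts as $c_u$. So the differential of $\Hom_{\BB_n}(C_\bullet,V^{\ot n})$ is a signed sum of shuffle products of adjacent blocks. After rescaling the summand $T$ by $\prod_{t\in T}(-1)^t$, this is the part of weight $n$ of the normalized bar complex of $T^c(V)$. Therefore
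\[
\mathrm{Tor}_j^{T^c(V)}(K,K)_n\cong H^{n-j}(\BB_n,V^{\ot n}).
\]
The Koszul property means that the left side vanishes for $j\neq n$. A Koszul algebra is generated in weight one and has quadratic relations. Here these are the kernel of the product $\Id+c$ on $V\ot V$.
\end{proof}

The following lemma is what makes the characteristic of $K$ irrelevant.

\begin{lem}\label{lem:pure}
Let $M$ be a $K\BB_n$-module with $H^i(\PP_n,M)=0$ for all $i\geq1$. Then $H^i(\BB_n,M)=0$ for all $i\geq1$.
\end{lem}

\begin{proof}
The group $S_n=\BB_n/\PP_n$ acts on the bounded complex $D^\bullet=\Hom_{\PP_n}(C_\bullet,M)$, with invariants $\Hom_{\BB_n}(C_\bullet,M)$. The space $\Hom_{\PP_n}(K\BB_n,M)$ is the direct sum of the subspaces of maps supported on one coset of $\PP_n$, and $S_n$ permutes these freely. So each $D^i$ is a free $KS_n$-module. By hypothesis $D^{i-1}$ maps onto the module of cocycles $Z^i$ for $i\geq1$. By descending induction on $i$, the module $Z^i$ is projective and this surjection splits. Hence it remains surjective on invariants.
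\end{proof}

\begin{defn}\label{def:effacing}
Let $Z$ be a braided vector space and $V\subseteq Z$ a braided subspace, so that $c(V\ot V)=V\ot V$. The extension $V\subseteq Z$ is \textbf{effacing} if there are an element $e\in Z$ and a linear map $\xi:V\ot V\to Z$, with image $\Xi$, such that
\begin{enumerate}
\item[(a)] $c(e\ot z)=z\ot e$ for $z\in Z$, and $c(v\ot e)=e\ot v$ for $v\in V$;
\item[(b)] $c(\xi(t)\ot e)=e\ot\xi(t)+t$ for $t\in V\ot V$;
\item[(c)] $c(V\ot\Xi+\Xi\ot V)=V\ot\Xi+\Xi\ot V$.
\end{enumerate}
\end{defn}

Formula (b) is modeled on the dual of the familiar braiding $x\ot y\mapsto y\ot x+e\ot[x,y]$ on a Lie algebra with a central element $e$ adjoined, see e.g. \cite{Le}. The module $D(M)$ in the next proof is a version of the Long-Moody construction \cite{Lo}. We regard $\PP_{n-1}$ as the subgroup of $\PP_n$ braiding the first $n-1$ strands.

\begin{lem}\label{lem:key}
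Let $V\subseteq Z$ be effacing, $n\geq2$ and $i\geq1$. A class in $H^i(\PP_n,V^{\ot n})$ whose restriction to $\PP_{n-1}$ is zero has zero image in $H^i(\PP_n,Z^{\ot n})$.
\end{lem}

\begin{proof}
Recall \cite[Section 1.3]{KT} that $\PP_n=F\rtimes\PP_{n-1}$, where $F$ is free on the elements
\[
\gamma_k=\sigma_{n-1}\cdots\sigma_{k+1}\,\sigma_k^2\,\sigma_{k+1}^{-1}\cdots\sigma_{n-1}^{-1},\qquad1\leq k\leq n-1.
\]
Pure braids are words of even length, so we may let $\sigma_j$ act as $c_j$.

Let $I$ be the kernel of the augmentation $K[\PP_n/\PP_{n-1}]\to K$. As a $KF$-module it is the augmentation ideal of $KF$, which is free on the $\gamma_k-1$. For a $K\PP_n$-module $M$, consider the $\PP_{n-1}$-module $D(M)=\Hom_F(I,M)$, identified with $M^{n-1}$ by evaluation on this basis. Restriction to $I$ gives a $\PP_{n-1}$-linear map
\[
\phi_M:M\to D(M),\qquad\phi_M(w)=(\gamma_kw-w)_{1\leq k\leq n-1}.
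\]
As $I$ is free over $KF$, the Hochschild-Serre spectral sequence gives $\mathrm{Ext}^j_{\PP_n}(I,M)=H^j(\PP_{n-1},D(M))$. With Shapiro's lemma we obtain an exact sequence, natural in $M$,
\begin{multline}\label{eq:les}
H^{i-1}(\PP_{n-1},M)\xrightarrow{\phi_M}H^{i-1}(\PP_{n-1},D(M))\\
\longrightarrow H^i(\PP_n,M)\xrightarrow{\mathrm{res}}H^i(\PP_{n-1},M).
\end{multline}

Now take $M=V^{\ot n}$ and $N=Z^{\ot n}$. For $1\leq j\leq n-1$ define $\theta_j:M\to N$ by $\theta_j(w)=\xi_j(w)\ot e$. We claim that
\begin{equation}\label{eq:gamma}
(\gamma_k-1)\theta_j(w)=\begin{cases}c_{n-1}\cdots c_{j+1}c_j(w)&\text{if }k=j,\\0&\text{if }k\neq j.\end{cases}
\end{equation}
By (a), the operator $c_{k+1}^{-1}\cdots c_{n-1}^{-1}$ just moves $e$ to position $k+1$, and $c_{n-1}\cdots c_{k+1}$ moves it back. In between we apply $c_k^2$. If $k\neq j$, the $k$-th factor lies in $V$ and $c_k^2$ has no effect, by (a). If $k=j$, then (a) and (b) give $c^2(\xi(t)\ot e)=\xi(t)\ot e+c(t)$, so that $c_j^2$ adds the term $c_j(w)$. This proves \eqref{eq:gamma}.

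Let $Q=\sum_j\theta_j(M)$. By (c), it is a $\PP_{n-1}$-submodule of $N$. By \eqref{eq:gamma} and the bijectivity of $c$ on $V\ot V$, the map $\phi_N$ restricts to an isomorphism from $Q$ onto $D(M)\subseteq D(N)$. Hence the inclusion $D(M)\to D(N)$ is the composition of $\PP_{n-1}$-linear maps
\[
D(M)\cong Q\subseteq N\xrightarrow{\phi_N}D(N).
\]
By \eqref{eq:les} for $M$, the given class comes from $H^{i-1}(\PP_{n-1},D(M))$. The image of this group in $H^{i-1}(\PP_{n-1},D(N))$ is contained in the image of $\phi_N$. By \eqref{eq:les} for $N$, it goes to zero in $H^i(\PP_n,N)$.
\end{proof}

\begin{thm}\label{teo:chain}
Let $V_0\subseteq V_1\subseteq V_2\subseteq\cdots$ be a chain of effacing extensions. Then $W=\bigcup_kV_k$ is flasque.
\end{thm}

\begin{proof}
By Lemma \ref{lem:pure} it suffices to show that $H^i(\PP_n,W^{\ot n})=0$ for $i\geq1$. We use induction on $n$, the group $\PP_1$ being trivial. Let $n\geq2$. Any class comes from some $\alpha\in H^i(\PP_n,V_k^{\ot n})$. By induction,
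\[
\varinjlim_kH^i(\PP_{n-1},V_k^{\ot n})=H^i(\PP_{n-1},W^{\ot n})=H^i(\PP_{n-1},W^{\ot n-1})\ot W=0.
\]
So, after increasing $k$, the restriction of $\alpha$ to $\PP_{n-1}$ is zero. By Lemma \ref{lem:key}, $\alpha$ vanishes in $H^i(\PP_n,V_{k+1}^{\ot n})$.
\end{proof}

\section{Universal enveloping algebra}\label{sec:env}

In this section we describe the connected bialgebras whose primitive elements form a flasque space. Apart from the differential, the following notion is the one of \cite{ASt}.

\begin{defn}
A \textbf{dg quadratic Lie algebra} is a dg braided vector space $L$ with a chain map $\beta:E_2(L)\to L$ such that
\begin{gather}
c\beta_1=\beta_2c_1c_2\ \text{ on }E_2(L)\ot L,\qquad c\beta_2=\beta_1c_2c_1\ \text{ on }L\ot E_2(L),\label{eq:compat}\\
\beta(\beta_1-\beta_2)=0\ \text{ on }(E_2(L)\ot L)\cap(L\ot E_2(L)).\label{eq:jacobi}
\end{gather}
Morphisms are chain maps preserving $c$ and $\beta$. The \textbf{universal enveloping algebra} of $L$ is
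\[
U_Q(L)=\frac{T(L)}{(z-\beta(z)\mid z\in E_2(L))}.
\]
\end{defn}

The \textbf{Jacobi identity} \eqref{eq:jacobi} makes sense because, by \eqref{eq:compat}, $c$ exchanges $\beta_1(z)$ and $\beta_2(z)$ for $z$ in its domain. The elements $z-\beta(z)$ are primitive in the braided tensor algebra $T(L)$ by \eqref{eq:comm}, and they form a categorical subcomplex by \eqref{eq:compat}. So $U_Q(L)$ is a connected dg braided bialgebra.

Conversely, let $A$ be a dg braided bialgebra. By \eqref{eq:comm}, multiplication restricts to a map $\beta:E_2(P(A))\to P(A)$. It satisfies \eqref{eq:compat} because $m$ commutes with $c$, and \eqref{eq:jacobi} because $m$ is associative. Thus $P(A)$ is a dg quadratic Lie algebra, and there is a natural morphism $U_Q(P(A))\to A$.

We recall the PBW theorem of \cite[Theorem 0.5 and Lemma 3.3]{BG}. Let $V$ be a vector space and $E\subseteq V\ot V$ a subspace such that $T(V)/(E)$ is Koszul. Let $\beta:E\to V$ be linear. Assume that, on $(E\ot V)\cap(V\ot E)$, the map $\beta_1-\beta_2$ takes values in $E$ and $\beta(\beta_1-\beta_2)=0$. Then the canonical map from $T(V)/(E)$ to the graded algebra of $T(V)/(z-\beta(z)\mid z\in E)$, filtered by the length of words, is an isomorphism.

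\begin{thm}\label{teo:flasque}
\begin{enumerate}
\item Let $L$ be a flasque dg quadratic Lie algebra, and filter $U_Q(L)$ by the length of words. Then $\gr U_Q(L)\cong\mathcal B(L)=T^c(L)$ and $P(U_Q(L))=L$.
\item Let $A$ be a connected dg braided bialgebra such that $L=P(A)$ is flasque. Then $U_Q(L)\to A$ is an isomorphism. The underlying coalgebra of $A$ is isomorphic to $T^c(L)$.
\end{enumerate}
Hence $U_Q$ and $P$ are inverse equivalences between these two classes of objects.
\end{thm}

\begin{proof}
(1) The first assertion follows from Proposition \ref{pro:koszul} and the theorem just recalled. The isomorphism respects coproducts, since both sides are graded bialgebra quotients of $T(L)$. The leading term of a primitive element of $U_Q(L)$ is primitive in $T^c(L)$, so it has length one.

(2) By Proposition \ref{pro:koszul}, $L$ generates $T^c(L)$. So the embedding \eqref{eq:gr} is bijective. The map $U_Q(L)\to A$ sends the length filtration into the coradical filtration. In the sequence
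\[
T(L)/(E_2(L))\longrightarrow\gr U_Q(L)\longrightarrow\gr A=T^c(L)
\]
the first map is surjective and the composition is bijective. Hence the second map is bijective, and so is $U_Q(L)\to A$. Finally, any linear projection $A^+\to L$ lifts to a coalgebra map $A\to T^c(L)$ whose associated graded map is \eqref{eq:gr}. It is therefore an isomorphism.
\end{proof}

For a connected dg braided bialgebra $A$, consider the first quadrant double complex
\[
\Omega(A):\qquad A^+\longrightarrow(A^+)^{\ot2}\longrightarrow(A^+)^{\ot3}\longrightarrow\cdots
\]
with $(A^+)^{\ot j}$ in column $j$. The horizontal maps are the cobar differentials, that is, the alternating sums of $\bD$ applied to each factor. For $j\geq1$, let $\Cotor^j_A(K,K)$ be the $j$-th cohomology of the total complex. When $A$ is concentrated in degree $0$, these are the usual Cotor groups of the coalgebra $A$.

\begin{prop}\label{pro:cotor}
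A quasi-isomorphism of connected dg braided bialgebras induces isomorphisms on $\Cotor$. If $L$ is a flasque dg quadratic Lie algebra, then $H^i(L)\cong\Cotor^{i+1}_{U_Q(L)}(K,K)$ naturally in $L$. A morphism $f$ of flasque dg quadratic Lie algebras is a quasi-isomorphism if and only if $U_Q(f)$ is.
\end{prop}

\begin{proof}
By the K\"unneth formula, a quasi-isomorphism of bialgebras is a quasi-isomorphism on each column of $\Omega$, hence on the total complex. By Theorem \ref{teo:flasque}, the underlying coalgebra of $U_Q(L)$ is a tensor coalgebra. So the horizontal cohomology of $\Omega(U_Q(L))$ is $L$, placed in column $1$. This gives the second assertion, and it follows that $f$ is a quasi-isomorphism if $U_Q(f)$ is. Conversely, if $f$ is a quasi-isomorphism, so is $\gr U_Q(f)=\bigoplus_nf^{\ot n}$. The length filtration is exhaustive and bounded below, so $U_Q(f)$ is a quasi-isomorphism.
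\end{proof}

\section{Adjoining primitive elements}\label{sec:sharp}

In this section $A$ is a connected dg braided bialgebra and $V=P(A)$. We construct a quasi-isomorphism $A\to A^\sharp$ which induces an effacing extension of $V$. The letter $c$ denotes the braiding of the category $\CC_A$ of \ref{cl:cat}.

\begin{claim}\label{cl:B}
Let $J$ be the complex with basis $e$ in degree $0$ and $de$ in degree $1$. Let $\lambda:J\to K$ be the chain map with $\lambda(e)=1$. Let $h$ be the contraction of $J$ given by $h(de)=e$ and $h(e)=0$. Recall that $J$ is an object of $\CC_A$ whose braiding with every object is $\tau$. Set
\[
Y=J\ot V,\qquad X=\text{a copy of }Y\ot V,
\]
and let $x:Y\ot V\to X$ be the identification. Acting on the factor $J$, the map $h$ is also a contraction of $Y$ and of $X$. On $Y\ot V=J\ot V\ot V$ we have
\begin{equation}\label{eq:cY}
c_{Y,V}=(\tau\ot V)(J\ot c_{V,V}),\qquad c_{V,Y}\,c_{Y,V}=J\ot c_{V,V}^2.
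\end{equation}

The free product of algebras $A*T(Y\oplus X\oplus J)$ is a bialgebra in $\CC_A$, in which $A$ is a subbialgebra, $Y$ and $J$ are primitive, and
\[
\Delta(x(t))=x(t)\ot1+1\ot x(t)+t\qquad\text{for }t\in Y\ot V.
\]
It is generated by the connected subcoalgebra $\Gamma=A\oplus Y\oplus X\oplus J$. The terms $\Gamma_k$ of the coradical filtration of $\Gamma$ are subobjects. So the sums of the products $\Gamma_{k_1}\cdots\Gamma_{k_l}$ with $k_1+\dots+k_l\leq k$ form an exhaustive coalgebra filtration starting with $K$, and the free product is connected. Consider its elements
\begin{align}
\rho(t)&=[t]-x(t-c^2(t)),&&t\in Y\ot V,\label{eq:rel1}\\
\rho'(t)&=[t]-(\lambda\ot V\ot\lambda)(t),&&t\in Y\ot J=J\ot V\ot J.\label{eq:rel2}
\end{align}
The maps $\rho$ and $\rho'$ are morphisms in $\CC_A$. Their values are primitive, by \eqref{eq:comm} and because $c^2=\Id$ on $Y\ot J$. Hence
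\[
B_0=\frac{A*T(Y\oplus X)}{(\mathrm{Im}\,\rho)}\qquad\text{and}\qquad B=\frac{A*T(Y\oplus X\oplus J)}{(\mathrm{Im}\,\rho,\ \mathrm{Im}\,\rho')}
\]
are connected Hopf algebras in $\CC_A$.

Let $H=T(Y)$, with $Y$ primitive. Its antipode is bijective, being $(-1)^n$ times the half twist on $Y^{\ot n}$. There is a Hopf algebra map $\pi:B\to H$ which is the identity on $Y$ and zero on $A^+$, $X$ and $J$, since this assignment kills \eqref{eq:rel1} and \eqref{eq:rel2}. It is a retraction of the canonical map $H\to B$. The same holds for $B_0$. So Theorem \ref{teo:radford} applies to both.
\end{claim}

\begin{defn}
We set $A^\sharp=B^{\mathrm{co}H}$. It is a connected dg braided bialgebra, whose braiding and coproduct \eqref{eq:radford} will be denoted by $c^\sharp$ and $\Delta^\sharp$.
\end{defn}

Since $\pi$ restricts to $\varepsilon$ on $A$, the image of $A$ in $B$ lies in $A^\sharp$, and $\varrho(a)=1\ot a$ for $a\in A$. By \eqref{eq:radford}, $c^\sharp$ and $\Delta^\sharp$ agree there with $c$ and $\Delta$. Thus $A\to A^\sharp$ is a morphism of dg braided bialgebras.

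The construction is natural. A morphism $A\to A'$ induces maps on the generators $A,Y,X,J$ of $B$. These respect the braidings, the coproducts and the relations, because all of them are expressed through $\tau$ and the structure of $A$. The resulting map $B\to B'$ is compatible with the inclusions of $H,H'$ and with the projections onto them. So it restricts to a morphism $A^\sharp\to A'^\sharp$.

\begin{prop}\label{pro:qis}
The morphism $A\to A^\sharp$ is an injective quasi-isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: $A\to B_0$ is an injective quasi-isomorphism.} Put $G=Y\oplus X$, so that
\[
A*T(G)=\bigoplus_{k\geq0}A\ot(G\ot A)^{\ot k}.
\]
Let $r$ be the projection onto the summand $k=0$, which is a map of dg algebras. Let $s$ be zero on that summand. On the others let $s$ apply $h$ to the leftmost factor $G$, that is, $s(agb)=(-1)^{|a|}a\,h(g)\,b$ for $a\in A$ and $g\in G$. Then $ds+sd=\Id-r$, and
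\begin{equation}\label{eq:s}
s(bb')=s(b)b'+(-1)^{|b|}r(b)s(b')
\end{equation}
for all homogeneous $b,b'$. Clearly $r\rho=0$. We claim that $s\rho(y\ot v)=\rho(h(y)\ot v)$.

Write $y=f\ot u$ with $f\in J$ homogeneous, and $c(u\ot v)=\sum v_i\ot u_i$ with the $v_i$ homogeneous. By \eqref{eq:cY},
\[
\rho(y\ot v)=(f\ot u)v-\sum(-1)^{|f||v_i|}v_i(f\ot u_i)-x\big(f\ot(\Id-c^2)(u\ot v)\big).
\]
Applying $s$ replaces $f$ by $h(f)$ in each term and multiplies the $i$-th term of the sum by $(-1)^{|v_i|}$. As $|h(f)|=|f|-1$, the claim follows. By \eqref{eq:s}, the ideal $(\mathrm{Im}\,\rho)$ is stable under $s$. So $r$ and $s$ descend to $B_0$, and they exhibit $A$ as a deformation retract of $B_0$.

\emph{Step 2: $B_0\to B$ is an injective quasi-isomorphism.} The Hopf algebra $H$ is freely generated by the primitive object $Y$. So an $H$-module algebra structure on an algebra $R$ in $\CC_A$ amounts to a morphism $\partial:Y\ot R\to R$ satisfying the Leibniz rule
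\[
\partial(Y\ot m)=m(\partial\ot R)+m(R\ot\partial)(c\ot R).
\]
The smash product $R\#H$ is then the quotient of $R*T(Y)$ by the relations $[t]=\partial(t)$ for $t\in Y\ot R$. Indeed, these relations hold in $R\#H=R\ot H$, and they allow one to move $Y$ to the right in any word. The braided commutator satisfies the Leibniz rule too. So it is enough to impose the relations on a subobject that generates $R$.

By Theorem \ref{teo:radford}, $B_0=R_0\#H$, where $R_0=B_0^{\mathrm{co}H}$ contains $A$. Let
\[
R=R_0*T(J)=\bigoplus_{k\geq0}R_0\ot(J\ot R_0)^{\ot k}.
\]
Define $\partial$ to be $\ad$ on $Y\ot R_0$ and $\lambda\ot V\ot\lambda:Y\ot J\to V\subseteq R_0$ on $Y\ot J$. Extend it to each summand of $R$ by the Leibniz rule, applied to each tensor factor in turn. The extension satisfies the Leibniz rule on $R$, because $\ad$ does on $R_0$.

Now $R\#H$ is the quotient of $R_0*T(J)*T(Y)$ by two families of relations. Those for $t\in Y\ot R_0$ define $B_0$, and those for $t\in Y\ot J$ are the relations \eqref{eq:rel2}. Hence $B\cong R\#H$, and $B_0\to B$ is the inclusion $R_0\ot H\subseteq R\ot H$. Each summand of $R$ with $k\geq1$ has a factor $J$, so it is contractible. This proves the assertion.

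\emph{Step 3.} By Theorem \ref{teo:radford}, $B\cong A^\sharp\ot H$ as complexes. Since $H^+=\bigoplus_{n\geq1}Y^{\ot n}$ is contractible, $A^\sharp\subseteq B$ is a quasi-isomorphism. By Steps 1 and 2, the composition $A\to A^\sharp\subseteq B$ is an injective quasi-isomorphism. The proposition follows.
\end{proof}

\begin{prop}\label{pro:effacing}
The extension $P(A)\subseteq P(A^\sharp)$ is effacing for the braiding $c^\sharp$.
\end{prop}

\begin{proof}
Let $e$ also denote the image in $B$ of the generator $e\in J$. It lies in $A^\sharp$, it is primitive, and $\varrho(e)=1\ot e$. For $u\in V$ write $u'$ for the element $e\ot u$ of $Y$. Define
\[
\xi:V\ot V\to B,\qquad\xi(u\ot w)=x(u'\ot w).
\]
Since $\pi(w)=0$ and $\vartheta(u')=0$, the element $\xi(u\ot w)$ lies in $A^\sharp$ and is primitive for $\Delta^\sharp$. Its coaction is
\[
\varrho(\xi(u\ot w))=1\ot\xi(u\ot w)+u'\ot w.
\]
Hence, for $z\in P(A^\sharp)$, formula \eqref{eq:radford} gives
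\begin{align}
c^\sharp(a\ot z)&=c(a\ot z)\qquad\text{for }a\in V+Ke,\label{eq:c1}\\
c^\sharp(\xi(u\ot w)\ot z)&=c(\xi(u\ot w)\ot z)+(\ad\ot V)\big(u'\ot c(w\ot z)\big).\label{eq:c2}
\end{align}
As $e$ has degree $0$, the braiding $c$ of $e$ with any element is the flip. So \eqref{eq:c1} yields condition (a) of Definition \ref{def:effacing}. By the relation \eqref{eq:rel2}, $\ad(u'\ot e)=u$. So \eqref{eq:c2} with $z=e$ yields (b).

By \eqref{eq:rel1} and \eqref{eq:cY}, $\ad(u'\ot v)=\xi(\Id-c^2)(u\ot v)$ for $v\in V$. Therefore, as maps on $V^{\ot3}$,
\begin{align*}
c^\sharp(V\ot\xi)&=(\xi\ot V)c_2c_1,\\
c^\sharp(\xi\ot V)&=(V\ot\xi)c_1c_2+(\xi\ot V)(\Id-c_1^2)c_2.
\end{align*}
So $c^\sharp$ maps $V\ot\Xi+\Xi\ot V$ into itself, where $\Xi=\mathrm{Im}\,\xi$. The image contains $\Xi\ot V$ by the first formula, and then $V\ot\Xi$ by the second. This is (c).
\end{proof}

\section{The main result}\label{sec:main}

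In this section we iterate the construction of $A^\sharp$ and draw the consequences.

\begin{defn}
For a connected dg braided bialgebra $A$, set $A^{(0)}=A$ and $A^{(k+1)}=(A^{(k)})^\sharp$. By Proposition \ref{pro:qis} these form an increasing chain. Its union $A^{(\infty)}$ is a connected dg braided bialgebra. The \textbf{Lie model} of $A$ is the dg quadratic Lie algebra
\[
\LL(A)=P(A^{(\infty)}).
\]
It depends functorially on $A$.
\end{defn}

\begin{thm}\label{teo:main}
For every connected dg braided bialgebra $A$, the Lie model $\LL(A)$ is flasque, and there is a natural injective quasi-isomorphism of dg braided bialgebras
\[
\eta_A:A\longrightarrow U_Q(\LL(A)).
\]
Moreover $H^i(\LL(A))\cong\Cotor_A^{i+1}(K,K)$ for $i\geq0$. In particular, if $A$ is a connected braided bialgebra, then
\[
A\cong H^0(U_Q(\LL(A))),\qquad H^i(U_Q(\LL(A)))=0\ \text{ for }i>0,
\]
and $P(A)=H^0(\LL(A))$.
\end{thm}

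\begin{proof}
We have $\LL(A)=\bigcup_kP(A^{(k)})$. This space is flasque by Proposition \ref{pro:effacing} and Theorem \ref{teo:chain}. By Theorem \ref{teo:flasque}, $A^{(\infty)}$ is naturally isomorphic to $U_Q(\LL(A))$. Let $\eta_A$ correspond to the inclusion $A\subseteq A^{(\infty)}$. It is a quasi-isomorphism by Proposition \ref{pro:qis}, since cohomology commutes with direct limits. Proposition \ref{pro:cotor} then gives the cohomology of $\LL(A)$.

For any complex $U$ in degrees $\geq0$, the space $H^0(U)$ is the space of cocycles of degree $0$, and $H^0(U\ot U)=H^0(U)\ot H^0(U)$. So if $U$ is a dg braided bialgebra, then $H^0(U)$ is a braided subbialgebra of $U$, and $P(H^0(U))=H^0(P(U))$. The last assertions follow.
\end{proof}

Call a flasque dg quadratic Lie algebra $L$ \textbf{resolving} if $H^i(U_Q(L))=0$ for all $i>0$.

\begin{thm}\label{teo:equiv}
\begin{enumerate}
\item After inverting the quasi-isomorphisms on both sides, $\LL$ and $U_Q$ become inverse equivalences between connected dg braided bialgebras and flasque dg quadratic Lie algebras.
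\item The functors $\LL$ and $H^0U_Q$ induce inverse equivalences between the category of connected braided bialgebras and the category of resolving dg quadratic Lie algebras with the quasi-isomorphisms inverted.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Proposition \ref{pro:cotor}, $U_Q$ preserves and reflects quasi-isomorphisms. Since $\eta$ is a natural quasi-isomorphism, it follows that $\LL$ preserves them. By Theorem \ref{teo:flasque}, $U_Q$ is fully faithful on flasque objects. So $\eta_{U_Q(L)}$ comes from a natural morphism $L\to\LL(U_Q(L))$, which is a quasi-isomorphism. Thus both composite functors receive natural quasi-isomorphisms from the identity.

(2) Let $A$ be a connected braided bialgebra. By Theorem \ref{teo:main}, $\LL(A)$ is resolving and $A\cong H^0U_Q(\LL(A))$ naturally. The functor $H^0U_Q$ sends quasi-isomorphisms to isomorphisms. If $L$ is resolving, the inclusion $H^0U_Q(L)\subseteq U_Q(L)$ is a quasi-isomorphism. We obtain natural quasi-isomorphisms of resolving objects
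\[
\LL(H^0U_Q(L))\longrightarrow\LL(U_Q(L))\longleftarrow L.\qedhere
\]
\end{proof}

Passing to degree zero gives statements in which no differential occurs.

\begin{cor}\label{coro:embed}
For a braided bialgebra $A$ the following are equivalent.
\begin{enumerate}
\item[$(i)$] $A$ is connected.
\item[$(ii)$] $A$ is a braided subbialgebra of $U_Q(L)$ for some flasque quadratic Lie algebra $L$ concentrated in degree $0$.
\item[$(iii)$] $A$ is a braided subbialgebra of a primitively generated braided bialgebra.
\end{enumerate}
\end{cor}

\begin{proof}
$(i)\Rightarrow(ii)$ The part of degree $0$ of $A^{(\infty)}$ is a connected braided bialgebra containing $A$. Its space of primitive elements is $L=\LL(A)^0$. The $\BB_n$-module $L^{\ot n}$ is the part of degree $0$ of $\LL(A)^{\ot n}$, hence a direct summand of it. So $L$ is flasque, and Theorem \ref{teo:flasque} applies.

$(ii)\Rightarrow(iii)$ is clear. For $(iii)\Rightarrow(i)$, a primitively generated braided bialgebra is a quotient of a braided tensor algebra. So it is connected, and so are its subbialgebras.
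\end{proof}

\begin{cor}
Every braided vector space $V$ is a braided subspace of a flasque one $L$. Hence $\mathcal B(V)$, and even $T^c(V)$, is a graded braided subbialgebra of the Koszul Nichols algebra $\mathcal B(L)$.
\end{cor}

\begin{proof}
Apply Corollary \ref{coro:embed} to $T^c(V)$ and take primitive elements to get $V\subseteq L$. Then $T^c(V)\subseteq T^c(L)=\mathcal B(L)$ by Proposition \ref{pro:koszul}.
\end{proof}

We finally return to the braided Lie algebras of \cite[Definitions 5.2 and 5.4]{A1}. There a bracket on $V$ is a sequence $b=(b^{[n]})_{n\geq0}$ of maps $b^{[n]}:P(U^{[n]})\to V$ compatible with the braiding. Here $U^{[0]}=T(V)$, and $U^{[n+1]}$ is the quotient of $U^{[n]}$ by the relations $z=b^{[n]}(z)$. The direct limit is $U(V,c,b)$, and the implicit Jacobi identity says that $V\to U(V,c,b)$ is injective.

\begin{cor}\label{coro:jacobi}
A bracket $b$ on a braided vector space $V$ satisfies the implicit Jacobi identity if and only if $V$ is a braided subspace of a flasque quadratic Lie algebra $(L,\beta)$ such that $T(V)\to U_Q(L)$ factors through $U(V,c,b)$. In this case $b^{[n]}(z)$ is the image of $z$ in $U_Q(L)$ for all $n$ and all $z\in P(U^{[n]})$. Thus the single bracket $\beta$ determines the whole sequence $b$.
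\end{cor}

\begin{proof}
The condition is sufficient because $L\to U_Q(L)$ is injective. Conversely, assume the implicit Jacobi identity. By \cite[Lemma 4.6]{A1}, the relations defining $U^{[n+1]}$ form the image of an endomorphism of $P(U^{[n]})$ which commutes with the braiding with $U^{[n]}$. By induction on $n$ they form a categorical subspace in the sense of \ref{cl:cat}, and the braiding of $U^{[n+1]}$ is bijective. So $U(V,c,b)$ is a connected braided bialgebra with bijective braiding. By Corollary \ref{coro:embed} it embeds in some $U_Q(L)$ with $L$ flasque, and $V$ goes injectively to $P(U_Q(L))=L$. The last assertion holds because $z$ and $b^{[n]}(z)$ have the same image in $U(V,c,b)$.
\end{proof}

\section{Examples}\label{sec:ex}

In this section we illustrate the construction and show that the differential is needed.

\begin{example}
Let $A=K[u,v,a]$ be the algebra of functions on the Heisenberg group, with the flip as braiding, $u,v$ primitive and $\bD(a)=u\ot v$. It is connected and not cocommutative. So it embeds in no ordinary primitively generated bialgebra. In $A^\sharp$, formula \eqref{eq:comm} and Proposition \ref{pro:effacing} show that $\xi(t)e-e\xi(t)$ has reduced coproduct $t$, for every $t\in P(A)\ot P(A)$. Hence
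\[
a=\xi(u\ot v)\,e-e\,\xi(u\ot v)+z
\]
with $z$ primitive in $A^\sharp$. The same formula applies to the non-primitive generator of the four-dimensional bialgebra in characteristic $2$ described in \cite[Section 2]{A1}.
\end{example}

\begin{example}\label{ex:sharp}
Let $q\in K$ be a root of unity of order $N\geq3$. Let $A=K[a]/(a^N)$, with $a$ primitive and $c(a\ot a)=q\,a\ot a$. This is a Nichols algebra, so it is primitively generated and $P(A)=Ka$.

Suppose that $A\cong U_Q(L)$ for some quadratic Lie algebra $L$, flasque or not. Then we get a surjective morphism of braided vector spaces $f:L\to Ka$. As $q\neq-1$, we have $E_2(Ka)=0$. So $f\ot f$ and $f\beta=m(f\ot f)$ vanish on $E_2(L)$. Therefore the surjection $T(f):T(L)\to K[a]$ factors through $U_Q(L)$, which is impossible since $A$ is finite dimensional. Thus the quasi-isomorphism of Theorem \ref{teo:main} cannot be replaced by an isomorphism.

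Moreover, the dual algebra of $A$ is again a truncated polynomial algebra, so $\Cotor^j_A(K,K)\neq0$ for all $j\geq1$. By Proposition \ref{pro:cotor}, every resolving $L$ with $H^0U_Q(L)\cong A$ has nonzero cohomology in all degrees $\geq0$. So Lie models cannot be chosen bounded either.
\end{example}

\begin{rem}
Our results have two limitations. First, the braidings in \cite{A1} are not required to be bijective. We have used bijectivity, both in Theorem \ref{teo:radford} and to let the braid groups act, and we make no claim without it. Second, the Lie model is infinite dimensional whenever $A\neq K$, and its braiding is a new one. If $A$ is given as a bialgebra in some braided category, $\LL(A)$ need not be an object of that category. The Heisenberg example shows that this is unavoidable already for the category of vector spaces.
\end{rem}

\end{document}
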